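\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}[1]{\texttt{#1}}

\begin{document}
\title{Every avoidable palindrome pattern is $4$-avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove the conjecture of Ochem and Rosenfeld that every avoidable palindrome pattern is $4$-avoidable. This bound is optimal, and the previous bound was $16$. Two explicit morphic words over four letters suffice. We also give a uniform morphism over five letters whose fixed point avoids all the avoidable palindrome patterns at once.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Delta=\{A,B,C,\dots\}$ be an alphabet of \emph{variables}. The words of $\Delta^+$ are called \emph{patterns}.
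A word $w$ \emph{contains} a pattern $p$ if $h(p)$ is a factor of $w$ for some morphism $h$ that maps no variable to the empty word. Then $h$ is an \emph{occurrence} of $p$ in $w$. If there is no occurrence, then $w$ \emph{avoids} $p$.
A pattern is \emph{$k$-avoidable} if some infinite word over $k$ letters avoids it. It is \emph{avoidable} if this holds for some $k$, and the least such $k$ is its \emph{index} $\lambda(p)$.
A \emph{palindrome pattern} is a pattern equal to its reverse.

Mikhailova~\cite{M13} found a word over $16$ letters in which no avoidable palindrome pattern occurs. Ochem and Rosenfeld~\cite{OR19} proved that $\lambda(ABCADACBA)=4$.
In~\cite{OR21}, they write $\mathcal{P}_w$ for the maximum of $\lambda$ over the avoidable palindrome patterns, and $\mathcal{P}_s$ for the least number of letters of an infinite word that avoids all these patterns simultaneously. Thus $4\le\mathcal{P}_w\le\mathcal{P}_s\le16$.
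They conjecture that $\mathcal{P}_w=4$. They also give necessary conditions for a counterexample, and they rule out three candidates by computer.

We prove their conjecture, and we determine $\mathcal{P}_s$ up to one letter.

\begin{theorem}\label{main}
Every avoidable palindrome pattern is $4$-avoidable. Hence $\mathcal{P}_w=4$.
\end{theorem}

\begin{theorem}\label{five}
There is a pure morphic word over $5$ letters that avoids every avoidable palindrome pattern. Hence $\mathcal{P}_s\in\{4,5\}$.
\end{theorem}

We use the classical descent in which an occurrence of a pattern in $m(w)$ gives an occurrence of a reduced pattern in $w$, see~\cite{BMT89,Cassaigne,Zimin}. Over a small alphabet, the difficulty is that short factors of $m(w)$ do not determine their position in the images of the letters.
Our words are obtained from a periodic word by marking some occurrences of one letter. We first forget the marks. In the periodic word, the occurrences of all palindrome patterns fall into finitely many configurations, and these tell us which variables to delete. The marks are then used to read $w$ in the remaining variables. The configurations are listed in two tables that can be checked by hand.

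In Section~\ref{sec:prelim}, we recall the tools and define the words.
In Section~\ref{sec:frames}, we prove two reduction lemmas.
In Section~\ref{sec:skeletons}, we describe the descent and list the configurations.
In Section~\ref{sec:palin}, we deduce Theorems~\ref{main} and~\ref{five}.

\section{Preliminaries}\label{sec:prelim}
Any finite word can be viewed as a pattern whose variables are its letters. By convention, the empty word $\varepsilon$ is an unavoidable palindrome. We write $p-S$ for the word obtained by erasing from $p$ the letters of a set $S$. Notice that if $p$ is a palindrome, then so is $p-S$.

The \emph{adjacency graph} of a pattern $p$ has two vertices $U_L$ and $U_R$ for each variable $U$, and an edge $U_LV_R$ for each factor $UV$ of length $2$ of $p$.
A non-empty set $S$ of variables is \emph{free} if no path joins $U_L$ to $V_R$ with $U,V\in S$, where $U=V$ is allowed. A pattern without a free set is \emph{locked}.

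\begin{theorem}[\cite{BEM79,Zimin}, see also~\cite{Cassaigne}]\label{reduction}
A pattern $p$ is unavoidable if and only if it has a free set $S$ such that $p-S$ is unavoidable.
\end{theorem}

As in~\cite{OR21}, $b_4$ denotes the fixed point starting with \w{0} of the morphism $\w{0}\to\w{01}$, $\w{1}\to\w{03}$, $\w{2}\to\w{21}$, $\w{3}\to\w{23}$.

\begin{theorem}[\cite{BMT89}]\label{locked}
The word $b_4$ contains no locked pattern.
\end{theorem}

A word is \emph{alternating} if no letter appears both at an odd and at an even position. Every letter of an alternating word thus has a \emph{parity}. A non-empty alternating palindrome has odd length, since otherwise its two middle letters would be equal.
The fact that $b_4$ takes care of the non-alternating palindrome patterns was observed in~\cite{OR21}.

\begin{lemma}\label{free}
Let $p$ be a palindrome pattern. If $p$ is not alternating, then it is locked. If $p$ is alternating, then a non-empty set of variables is free if and only if its elements have the same parity.
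\end{lemma}

\begin{proof}
Write $p=p_1\cdots p_n$. Let $C_1$ consist of the vertices $(p_j)_L$ for odd $j$ and $(p_j)_R$ for even $j$. Define $C_2$ by exchanging odd and even.
Both $p_jp_{j+1}$ and $p_{j+1}p_j$ are factors of $p$, so $C_1$ and $C_2$ are connected. Moreover, every edge lies in $C_1$ or in $C_2$.
If $p$ is not alternating, then $C_1$ meets $C_2$ and the graph is connected. Otherwise, $C_1$ and $C_2$ are its components, and $U_L$ is joined to $V_R$ exactly when $U$ and $V$ have different parities.
\qed
\end{proof}

\begin{lemma}\label{small}
Let $P=t_1\cdots t_{n-1}t_nt_{n-1}\cdots t_1$. Suppose that $t_1,\ldots,t_n$ are distinct, except possibly for one equality $t_j=t_{j+2}$ with $j+2<n$. Then $P$ is unavoidable.
\end{lemma}

\begin{proof}
The word $P$ is alternating, so every singleton is free. Delete $t_j$ if the equality holds, and $t_1$ otherwise. The result is empty or is a shorter palindrome of the same form. We conclude by induction and Theorem~\ref{reduction}.
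\qed
\end{proof}

A \emph{border} of a word is a non-empty proper prefix that is also a suffix. The shortest border of a word is unbordered, and its length is at most half of the length of the word. We call \emph{block} a non-empty unbordered word, and we view sequences of blocks as words over the alphabet of blocks.
Define such a sequence $F(u)$ for every word $u$ as follows. The sequence $F(\varepsilon)$ is empty. If $u$ is a block, then $F(u)$ has the single term $u$. Otherwise $u=gu'g$, where $g$ is the shortest border of $u$, and $F(u)=g\,F(u')\,g$.
This is the \emph{largest block palindrome} of Goto et al.~\cite{GIBI}, see also~\cite{GS}. We include the proof of the following known property.

\begin{lemma}\label{unique}
$F(u)$ is the only palindromic sequence of blocks whose product is $u$.
\end{lemma}

\begin{proof}
Consider such a sequence. If it has at most one term, then it is $F(u)$. Otherwise, its first term $g$ is a border of $u$. A shorter border of $u$ would be a border of $g$, so $g$ is the shortest one. We remove the first and the last term and use induction.
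\qed
\end{proof}

Let us now define two uniform morphisms on $\{\w{a},\w{b},\w{c},\w{x},\w{y}\}$. The spaces are only there for readability.
$$
\begin{array}{c@{\qquad}c@{\qquad}c}
 & m_1 & m_2\\
\w{a}\to & \w{axbxcxb cxaxbxa bxcxaxc} & \w{aaxaxx bbxbxx abxaxx}\\
\w{b}\to & \w{axbxcyb cxaxbya bxcxayc} & \w{aaxaxy bbxbxy abxaxy}\\
\w{c}\to & \w{axbycxb cxaybxa bxcyaxc} & \w{aaxayx bbxbyx abxayx}\\
\w{x}\to & \w{axbycyb cxaybya bxcyayc} & \w{aaxayy bbxbyy abxayy}\\
\w{y}\to & \w{aybxcxb cyaxbxa bycxaxc} & \w{aayaxx bbybxx abyaxx}
\end{array}
$$
Let $v_5=m_1^\omega(\w{a})$ and $w_4=m_2(v_5)$. Notice that $w_4$ uses only the four letters \w{a}, \w{b}, \w{x}, and \w{y}.

\section{Frames}\label{sec:frames}
A \emph{frame} is a periodic word $(XP)^\omega$, where $P$ is a possibly empty palindrome and $X$ is a letter that does not appear in $P$.
A palindrome $p$ \emph{fits} this frame via a morphism $\mu$ if $\mu$ maps every variable of $p$ to a non-empty palindrome and $\mu(p)$ is a factor of $(XP)^\omega$.
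The \emph{trace} of $p$ is then the palindrome obtained by erasing from $p$ every variable $V$ such that $X$ does not appear in $\mu(V)$.

\begin{lemma}\label{frame}
Suppose that a palindrome $p$ fits $(XP)^\omega$ and that $P$ is unavoidable. If the trace of $p$ is unavoidable, then $p$ is unavoidable.
\end{lemma}

\begin{proof}
We use induction on $|P|$. If $P$ or $p$ is empty, then $p$ is its own trace.
Otherwise, $P$ has a free set $S$ such that $P-S$ is unavoidable. By Lemma~\ref{free}, $P$ is alternating and the letters of $S$ have the same parity. In particular, $|XP|$ is even and the frame is alternating.

Every $\mu(V)$ is a non-empty palindromic factor of the frame, so it has odd length. Thus, two positions of $p$ have the same parity if and only if the images of the corresponding variables start with letters of the same parity in the frame. This shows that $p$ is alternating. It also shows that the variables in $S'=\{V:\mu(V)\in S^+\}$ have the same parity. So $S'$ is empty or free in $p$.

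Now $p-S'$ fits $(X(P-S))^\omega$ via $V\mapsto\mu(V)-S$, and it has the same trace as $p$. By induction, $p-S'$ is unavoidable. By Theorem~\ref{reduction}, so is $p$.
\qed
\end{proof}

If $p$ is already known to be alternating, then we can weaken the assumption on $P$. A \emph{stutter} of a word $P_0$ is obtained by choosing a possibly empty set $T$ of letters of $P_0$ and replacing every occurrence of every $t\in T$ by $tt$.

\begin{lemma}\label{stutter}
Suppose that an alternating palindrome $p$ fits $(XP)^\omega$ and that $P$ is a stutter of an unavoidable palindrome $P_0$. If the trace of $p$ is unavoidable, then $p$ is unavoidable.
\end{lemma}

\begin{proof}
Let $\mu$ and $T$ be as in the definitions. By Lemma~\ref{free}, $P_0$ is alternating, so it has no two equal consecutive letters. Thus, in $(XP)^\omega$, every maximal run of a letter of $T$ has length exactly $2$. We call these runs \emph{pairs}.

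An occurrence in $\mu(V)$ of a letter of $T$ is \emph{lonely} if it has no equal neighbour inside $\mu(V)$. We obtain $\mu_0(V)$ from $\mu(V)$ by contracting every factor $tt$ with $t\in T$ to $t$ and, if the variable $V$ is odd in $p$, by also erasing the lonely letters. This operation commutes with reversal, so $\mu_0(V)$ is a palindrome.

Consider a pair contained in $\mu(p)$. If it lies in the image of one variable, then it is contracted. Otherwise, it consists of two lonely letters that come from consecutive variables. Exactly one of these variables is odd, so exactly one of the two letters is erased. Finally, a pair that overlaps an end of $\mu(p)$ leaves one letter or none. Hence $\mu_0(p)$ is a factor of $(XP_0)^\omega$.

The set $S'=\{V:\mu_0(V)=\varepsilon\}$ contains only odd variables, so it is empty or free. The palindrome $p-S'$ fits $(XP_0)^\omega$ via $\mu_0$, and it has the same trace as $p$. We conclude by Lemma~\ref{frame} and Theorem~\ref{reduction}.
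\qed
\end{proof}

\section{Skeletons}\label{sec:skeletons}
From now on, positions start at $0$. A \emph{skeleton} is a word $B$ of length $q$ without the letter \w{y}, together with some intervals of positions, of length at least $2$, called \emph{windows}. Let $\beta$ be the bi-infinite word such that $\beta[n]=B[n\bmod q]$. The translates of the windows by multiples of $q$ are also called windows.
A morphism $m$ is a \emph{filling} of $B$ if
\begin{itemize}
\item every image $m(\ell)$ is obtained from $B$ by changing some letters \w{x} into \w{y},
\item for every window, the restriction of $m(\ell)$ to this window determines the letter~$\ell$.
\end{itemize}
We use the following two skeletons.
$$
\begin{array}{l@{\quad}l@{\quad}l}
B_1=\w{axbxcxbcxaxbxabxcxaxc}, & q=21, & \text{windows } [1,5],\ [8,12],\ [15,19].\\
B_2=\w{aaxaxxbbxbxxabxaxx}, & q=18, & \text{windows } [2,5],\ [8,11],\ [14,17].
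\end{array}
$$
Each window has three letters \w{x}. In the five images of $m_1$ and of $m_2$, they become respectively \w{xxx}, \w{xxy}, \w{xyx}, \w{xyy}, and \w{yxx}. So $m_1$ is a filling of $B_1$ and $m_2$ is a filling of $B_2$.

\subsection{The descent}
An \emph{anchor} is a factor of $\beta$ whose occurrences are all congruent modulo $q$ and cover a window.
The skeleton $B$ is \emph{good} if for every non-empty factor $u$ of $\beta$, the sequence $F(u)$ is a factor of a frame $(XP)^\omega$ over the alphabet of blocks such that
\begin{enumerate}
\item the block $X$ is an anchor,
\item the blocks of $XP$ have total length $q$,
\item $P$ is unavoidable.
\end{enumerate}
It is \emph{almost good} if the same holds with $P$ only required to be a stutter of an unavoidable palindrome.

\begin{lemma}\label{descent}
Let $m$ be a filling of $B$, let $w$ be an infinite word, and let $h$ be an occurrence in $m(w)$ of an avoidable palindrome pattern $p$. Suppose that $B$ is good, or that $B$ is almost good and $p$ is alternating.
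Then $w$ has an occurrence $h'$ of an avoidable palindrome pattern $p'$ such that $|h'(p')|<|h(p)|$.
\end{lemma}

\begin{proof}
Let $\pi$ be the morphism that maps \w{y} to \w{x} and fixes the other letters. Fix a position of $h(p)$ in $m(w)$. The word $u=\pi(h(p))$ occurs in $\beta$ at the same position.
For every variable $V$, the sequence $\mu(V)=F(\pi(h(V)))$ is a non-empty palindrome. So $\mu(p)$ is a palindromic sequence of blocks with product $u$. By Lemma~\ref{unique}, $\mu(p)=F(u)$. Thus $p$ fits, via $\mu$, the frame $(XP)^\omega$ given by the assumption on $B$.
Let $p'$ be the trace of $p$. By Lemma~\ref{frame} or Lemma~\ref{stutter}, $p'$ is avoidable. In particular, it is not empty.

Since $X$ is an anchor, we can fix a window that lies at the same offset inside every occurrence of $X$ in $\beta$. Let $V$ be a variable of $p'$. Every term $X$ of $\mu(V)$ is the $\pi$-image of a factor of $h(V)$. The letters of this factor at the chosen offset form the restriction of some $m(\ell)$ to the window, so they determine a letter $\ell$. Let $h'(V)$ be the non-empty word formed by these letters, from left to right. It depends only on $h(V)$, and not on the position of $V$ in $p$.

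Two consecutive terms $X$ of $\mu(p)$ start at distance $q$ in $m(w)$. Hence their windows lie in the images of consecutive letters of $w$. This shows that $h'(p')$ is a factor of $w$. Finally, $|h(p)|\ge|X|\cdot|h'(p')|$ and $|X|\ge2$.
\qed
\end{proof}

\subsection{Links and chains}
Let us explain how to compute $F(u)$ for all the factors $u$ of $\beta$.
A \emph{centre} is an integer or a half-integer $\gamma$. For an integer $r\ge0$, let $I_r$ be the interval of the positions $n$ such that $|n-\gamma|\le r$. We only consider the \emph{radii} $0\le r\le\rho$, where $\rho$ is the largest integer such that $|I_\rho|\le q$. Let $O_r$ be the interval of the $q-|I_r|$ positions that follow $I_r$. We identify these intervals with the corresponding factors of $\beta$. Reading $\beta$ outwards from the centre gives two words $R$ and $L$ of length $\rho$, namely
$$R_r=\beta[\lfloor\gamma\rfloor+r]\quad\text{and}\quad L_r=\beta[\lceil\gamma\rceil-r]\qquad(1\le r\le\rho).$$
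A \emph{link} from $r$ to $s$, where $0\le r<s\le\rho$, is a block $g$ such that
$$g=R_{r+1}R_{r+2}\cdots R_s=L_sL_{s-1}\cdots L_{r+1}.$$
In this case $I_s=gI_rg$ and $O_r=gO_sg$, and $g$ is the shortest border of both $I_s$ and $O_r$. Conversely, if $I_s$ is bordered, then its shortest border is a link to $s$. Similarly, if $O_r$ is bordered, then its shortest border is a link from $r$.
So the radii are partitioned into maximal \emph{chains}
$$r_0\ g_1\ r_1\ g_2\ \cdots\ g_k\ r_k\qquad(k\ge0),$$
where $g_j$ is a link from $r_{j-1}$ to $r_j$. Each of the two \emph{ends} $Y=I_{r_0}$ and $Z=O_{r_k}$ is empty or is a block. For every radius $r$ of the chain, the sequence $F(I_r)F(O_r)$ is a conjugate of
\begin{equation}\label{cycle}
C=Y\,g_1\cdots g_k\,Z\,g_k\cdots g_1,
\end{equation}
where an empty end is omitted.

Every non-empty factor $u$ of $\beta$ can be written as $u=(WW')^nW$, where $W$ is non-empty and $WW'$ is a conjugate of $B$. By Lemma~\ref{unique},
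$$F(u)=\bigl(F(W)F(W')\bigr)^nF(W).$$
Modulo $q$, the words $W$ and $W'$ occupy the intervals $I_r$ and $O_r$, in some order, for some centre and some radius. So $F(u)$ is a factor of $C^\omega$ for some chain. Adding $q/2$ to the centre only exchanges the roles of the two intervals, so we can consider the centres modulo $q/2$.

If $Y$ is an anchor, then we take $X=Y$ and $P=g_1\cdots g_kZg_k\cdots g_1$. If $Z$ is an anchor, then we can take $X=Z$ and $P=g_k\cdots g_1Yg_1\cdots g_k$. In both cases, the product of $XP$ is a conjugate of $B$. Since an anchor occurs once per period, $X$ is not a term of $P$. So $(XP)^\omega$ is a frame that satisfies conditions 1 and 2. To prove that a skeleton is good or almost good, it thus suffices to check that every chain has an end which is an anchor, and to examine the corresponding palindrome $P$.

\begin{lemma}\label{anchor}
For $B_1$ and for $B_2$, every block that covers a window is an anchor.
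\end{lemma}

\begin{proof}
For $B_1$, the windows read \w{xbxcx}, \w{xaxbx}, and \w{xcxax}. Each of these words occurs once per period. For $B_2$, the word \w{xbxx} occurs once per period and \w{xaxx} occurs twice, in \w{axaxxb} and in \w{bxaxxa}. Since \w{xaxx} is bordered, a block that covers it also covers one of its two neighbours, which determines the position.
\qed
\end{proof}

\subsection{The two skeletons}
Tables~\ref{tab1} and~\ref{tab2} give, for each centre, the words $R$ and $L$ and all the chains with at least one link. They also give the smallest radius $r_I$ such that $I_{r_I}$ covers a window, and the largest radius $r_O$ such that $O_{r_O}$ covers a window.
By Lemma~\ref{anchor}, $Y$ is an anchor if $r_0\ge r_I$, and $Z$ is an anchor if $r_k\le r_O$.
We take $X=Y$ if $r_0\ge r_I$, and $X=Z$ otherwise. The other end is written in brackets on its side of the chain.
For example, the entry \w{[xaa] 1 x 2 a 3 x 4} in the first row of Table~\ref{tab2} has $X=O_4$ and $P=(\w{x})(\w{a})(\w{x})(\w{xaa})(\w{x})(\w{a})(\w{x})$.

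In every row we have $r_I\le r_O+1$. So a chain with no link has an end which is an anchor, and its palindrome $P$ has at most one term. We do not need to consider these chains any further.

The completeness of the tables can be checked by counting. A link $g$ gives two distinct occurrences of $g$ modulo $q$, and these occurrences determine both the centre modulo $q/2$ and the link. So a block with $n$ occurrences per period gives at most $\binom n2$ links in total.

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|p{5.4cm}|}
\hline
$\gamma$ & $R$ & $L$ & $r_I,r_O$ & Chains\\ \hline
0 & \w{xbxcxbcxax} & \w{cxaxcxbaxb} & 5, 7 & \w{[axcaxbx] 3 cx 5}\newline \w{7 xa 9 [xb]}\\ \hline
1 & \w{bxcxbcxaxb} & \w{acxaxcxbax} & 4, 6 & \w{[axb] 1 xc 3}\newline \w{5 c 6 x 7 [axbxab]}\\ \hline
2 & \w{xcxbcxaxbx} & \w{xacxaxcxba} & 3, 5 & \w{[b] 0 x 1}\newline \w{4 cxa 7 x 8 b 9 [xa]}\newline \w{5 x 6 [axbxabxc]}\\ \hline
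3 & \w{cxbcxaxbxa} & \w{bxacxaxcxb} & 2, 4 & \w{[bxc] 1 x 2}\newline \w{3 c 4 x 5 a 6 x 7 [bxabxc]}\newline \w{8 x 9 [ab]}\\ \hline
4 & \w{xbcxaxbxab} & \w{xbxacxaxcx} & 3, 5 & \w{[c] 0 x 1 b 2}\newline \w{5 x 6 [bxabxcxa]}\newline \w{7 x 8 [abxc]}\\ \hline
5 & \w{bcxaxbxabx} & \w{cxbxacxaxc} & 4, 6 & \w{[bxcxbcx] 3 ax 5}\newline \w{6 x 7 a 8 [bxcx]}\\ \hline
6 & \w{cxaxbxabxc} & \w{xcxbxacxax} & 5, 7 & \w{[b] 0 cx 2 axbx 6}\newline \w{[xcxbcxa] 3 xb 5}\\ \hline
\end{tabular}
\medskip
\caption{The chains of $B_1$.}\label{tab1}
\end{table}

\begin{lemma}\label{B1}
The skeleton $B_1$ is good.
\end{lemma}

\begin{proof}
Since $q=21$ is odd, every centre is congruent to an integer modulo $q/2$. The translation by $7$ preserves the windows and acts on $\beta$ as the permutation $\tau\colon\w{a}\to\w{c}\to\w{b}\to\w{a}$. So it suffices to consider the centres $0,1,\ldots,6$.

Up to $\tau$, the blocks that occur at least twice per period are \w{x}, \w{a}, \w{ax}, \w{xa}, \w{axb}, and \w{axbx}, with respectively $9$, $4$, $3$, $3$, $2$, and $2$ occurrences. No factor of length $5$ occurs twice per period. So there are at most $36+3(6+3+3+1+1)=78$ links, that is, at most $26$ links for our seven centres. Table~\ref{tab1} shows $26$ links, so it is complete.

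Every chain of the table satisfies $r_0\ge r_I$ or $r_k\le r_O$, so $X$ is an anchor. The bracketed end is never empty, so $P$ has odd length. The links of a chain and its bracketed end are distinct, with one exception. For $\gamma=3$, the first half of $P$, including its middle term, is $(\w{c})(\w{x})(\w{a})(\w{x})(\w{bxabxc})$ in one chain. In all cases, $P$ is unavoidable by Lemma~\ref{small}.
\qed
\end{proof}

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|p{6.3cm}|}
\hline
$\gamma$ & $R$ & $L$ & $r_I,r_O$ & Chains\\ \hline
0 & \w{axaxxbbx} & \w{xxaxbaxx} & 4, 6 & \w{[xaa] 1 x 2 a 3 x 4};\quad \w{7 x 8 [b]}\\ \hline
0.5 & \w{axaxxbbxb} & \w{axxaxbaxx} & 5, 7 & \w{[$\varepsilon$] 0 a 1 x 2 ax 4 x 5 b 6}\newline \w{7 x 8 [bx]}\\ \hline
1 & \w{xaxxbbxb} & \w{axxaxbax} & 4, 6 & \w{[a] 0 xa 2 x 3};\quad \w{[aax] 1 axx 4}\newline \w{5 b 6 [xbxxa]}\\ \hline
1.5 & \w{xaxxbbxbx} & \w{aaxxaxbax} & 4, 6 & \w{[ax] 1 a 2 x 3 x 4}\newline \w{5 bx 7 [bxxa]};\quad \w{8 x 9 [$\varepsilon$]}\\ \hline
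2 & \w{axxbbxbx} & \w{aaxxaxba} & 3, 5 & \w{[x] 0 a 1};\quad \w{[aaxax] 2 x 3}\newline \w{5 x 6 b 7 [xxa]}\\ \hline
2.5 & \w{axxbbxbxx} & \w{xaaxxaxba} & 3, 5 & \w{[$\varepsilon$] 0 ax 2};\quad \w{6 bx 8 [xa]}\\ \hline
3 & \w{xxbbxbxx} & \w{xaaxxaxb} & 2, 4 & \w{[a] 0 x 1};\quad \w{4 x 5 [bxxabxa]}\newline \w{6 x 7 [xab]}\\ \hline
3.5 & \w{xxbbxbxxa} & \w{axaaxxaxb} & 2, 4 & \w{[ax] 1 x 2};\quad \w{4 x 5 [bxxabxax]}\newline \w{7 x 8 [ab]}\\ \hline
4 & \w{xbbxbxxa} & \w{axaaxxax} & 2, 4 & \w{5 x 6 xa 8 [b]}\\ \hline
4.5 & \w{xbbxbxxab} & \w{xaxaaxxax} & 3, 5 & \w{[$\varepsilon$] 0 x 1};\quad \w{5 x 6 x 7 a 8 [bx]}\\ \hline
5 & \w{bbxbxxab} & \w{xaxaaxxa} & 3, 5 & \w{[axxbb] 2 x 3};\quad \w{4 xxa 7 [bxa]}\newline \w{5 x 6 [abxax]}\\ \hline
5.5 & \w{bbxbxxabx} & \w{xxaxaaxxa} & 4, 6 & \w{5 xa 7 [bxax]}\\ \hline
6 & \w{bxbxxabx} & \w{xxaxaaxx} & 4, 6 & \w{[xbb] 1 x 2};\quad \w{[axxbbxb] 3 x 4}\newline \w{5 a 6 [bxaxx]};\quad \w{7 x 8 [a]}\\ \hline
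6.5 & \w{bxbxxabxa} & \w{bxxaxaaxx} & 5, 7 & \w{[$\varepsilon$] 0 b 1 x 2}\newline \w{[axxbbxbx] 4 x 5 a 6};\quad \w{7 x 8 [ax]}\\ \hline
7 & \w{xbxxabxa} & \w{bxxaxaax} & 4, 6 & \w{[b] 0 xb 2 x 3 xa 5};\quad \w{6 xa 8 [x]}\\ \hline
7.5 & \w{xbxxabxax} & \w{bbxxaxaax} & 4, 6 & \w{[bx] 1 b 2 x 3 x 4 a 5}\newline \w{7 a 8 x 9 [$\varepsilon$]}\\ \hline
8 & \w{bxxabxax} & \w{bbxxaxaa} & 3, 5 & \w{[x] 0 b 1};\quad \w{[bbxbx] 2 x 3}\newline \w{5 x 6 a 7 [xxa]}\\ \hline
8.5 & \w{bxxabxaxx} & \w{xbbxxaxaa} & 3, 5 & \w{[$\varepsilon$] 0 bx 2};\quad \w{5 xa 7 [xxaa]}\newline \w{6 ax 8 [xa]}\\ \hline
\end{tabular}
\medskip
\caption{The chains of $B_2$.}\label{tab2}
\end{table}

\begin{lemma}\label{B2}
The skeleton $B_2$ is almost good.
\end{lemma}

\begin{proof}
We consider the $18$ centres modulo $9$. The only factors of length at least $3$ that occur more than once per period are \w{xax}, \w{axx}, \w{xxa}, and \w{xaxx}. So the blocks that occur more than once per period are \w{x}, \w{a}, \w{b}, \w{xa}, \w{ax}, \w{bx}, \w{xb}, \w{axx}, and \w{xxa}, with respectively $9$, $5$, $4$, $4$, $3$, $3$, $2$, $2$, and $2$ occurrences. This gives at most $36+10+6+6+3+3+1+1+1=67$ links. Table~\ref{tab2} shows $67$ links, so it is complete.

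Again, every chain of the table satisfies $r_0\ge r_I$ or $r_k\le r_O$, so $X$ is an anchor. The palindromes $P$ with two equal consecutive terms are the following, where the parentheses around one-letter blocks are omitted.
$$
\begin{array}{c}
\w{xx},\qquad (\w{ax})(\w{ax}),\qquad (\w{bx})(\w{bx}),\qquad \w{xbbx},\qquad \w{axxa},\\[2pt]
\w{xxa}(\w{ax})\w{axx},\qquad \w{xxa}(\w{bx})\w{axx},\qquad \w{axxb}(\w{bx})\w{bxxa},\qquad \w{bx}(\w{ax})\w{xaax}(\w{ax})\w{xb}.
\end{array}
$$
In each of them, the block that appears twice in a row always appears twice in a row. So every $P$ is a stutter of a palindrome $P_0$ of odd length with no two equal consecutive terms. The first half of $P_0$, including its middle term, consists of distinct blocks, with two exceptions. These are $\w{xax}(\w{xaa})$ for $\gamma=0$ and $\w{bx}(\w{ax})\w{xa}$ for $\gamma=0.5$, in the same notation. In all cases, $P_0$ is unavoidable by Lemma~\ref{small}.
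\qed
\end{proof}

\section{Palindrome patterns}\label{sec:palin}
The next two results are the explicit forms of Theorem~\ref{five} and Theorem~\ref{main}, respectively.

\begin{theorem}\label{v5}
The word $v_5$ avoids every avoidable palindrome pattern.
\end{theorem}

\begin{proof}
Otherwise, choose an avoidable palindrome pattern $p$ and an occurrence $h$ of $p$ in $v_5$ such that $|h(p)|$ is minimum. We have $v_5=m_1(v_5)$, and $m_1$ is a filling of the skeleton $B_1$, which is good by Lemma~\ref{B1}. By Lemma~\ref{descent}, $v_5$ has a shorter occurrence of some avoidable palindrome pattern, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{w4}
Let $p$ be an avoidable palindrome pattern. If $p$ is alternating, then $w_4$ avoids $p$. Otherwise, $b_4$ avoids $p$.
\end{theorem}

\begin{proof}
If $p$ is not alternating, then it is locked by Lemma~\ref{free}, and Theorem~\ref{locked} applies.
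Suppose now that $p$ is alternating and occurs in $w_4=m_2(v_5)$. The morphism $m_2$ is a filling of the skeleton $B_2$, which is almost good by Lemma~\ref{B2}. By Lemma~\ref{descent}, $v_5$ contains an avoidable palindrome pattern. This contradicts Theorem~\ref{v5}.
\qed
\end{proof}

Together with $\lambda(ABCADACBA)=4$~\cite{OR19}, we obtain $4=\mathcal{P}_w\le\mathcal{P}_s\le5$.

Notice that neither word of Theorem~\ref{w4} is sufficient alone. The word $w_4$ contains $AA$. The palindrome $ABCDADCECDADCBA$ is avoidable~\cite{OR21}, and it occurs in $b_4$ with $A\to\w{1}$, $B\to\w{2}$, $C\to\w{3}$, $D\to\w{0}$, because the factor \w{123010321} appears infinitely often in $b_4$.

\section{Discussion}
We leave the following questions open.
\begin{itemize}
\item Is $\mathcal{P}_s$ equal to $4$ or to $5$? By the proof of Theorem~\ref{v5}, a four-letter filling of a good ternary skeleton would give $\mathcal{P}_s=4$. We have not found one.
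\item Is there an alternating palindrome pattern with index $4$? The pattern $ABCADACBA$ is locked, so the alternating case of Theorem~\ref{w4} may not be optimal.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BMT89}
K.~A. Baker, G.~F. McNulty, and W.~Taylor.
Growth problems for avoidable words.
\emph{Theoret. Comput. Sci.}, 69(3):319--345, 1989.

\bibitem{BEM79}
D.~R. Bean, A.~Ehrenfeucht, and G.~F. McNulty.
Avoidable patterns in strings of symbols.
\emph{Pacific J. Math.}, 85(2):261--294, 1979.

\bibitem{Cassaigne}
J.~Cassaigne.
Unavoidable patterns.
Chapter 3 of M.~Lothaire, \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.

\bibitem{GS}
D.~Gabric and J.~Shallit.
Smallest and largest block palindrome factorizations.
arXiv:2302.13147, 2023.

\bibitem{GIBI}
K.~Goto, T.~I, H.~Bannai, and S.~Inenaga.
Block palindromes: a new generalization of palindromes.
arXiv:1806.00198, 2018.

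\bibitem{M13}
I.~A. Mikhailova.
On the avoidability index of palindromes.
\emph{Mat. Zametki}, 93(4):634--636, 2013.

\bibitem{OR19}
P.~Ochem and M.~Rosenfeld.
On some interesting ternary formulas.
\emph{Electron. J. Combin.}, 26(1):\#P1.12, 2019.

\bibitem{OR21}
P.~Ochem and M.~Rosenfeld.
Avoidability of palindrome patterns.
\emph{Electron. J. Combin.}, 28(1):\#P1.4, 2021.
Preliminary version: Nice formulas, $xyx$-formulas, and palindrome patterns, arXiv:2005.05505.

\bibitem{Zimin}
A.~I. Zimin.
Blocking sets of terms.
\emph{Math. USSR Sbornik}, 47(2):353--364, 1984.

\end{thebibliography}

\end{document}
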